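\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{q}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\wlim}{w-lim}

\begin{document}

\title[Pointwise eventually nonexpansive mappings]{Fixed Points of Pointwise Eventually Nonexpansive Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
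We give a negative answer to a question of Kirk and Xu. There is a Banach space in which every nonexpansive self-map of a weakly compact convex set has a fixed point, while some pointwise eventually nonexpansive self-map of such a set has none. In the other direction, pointwise eventually nonexpansive mappings do have fixed points under normal structure, which settles the three other cases left open by Dom\'inguez Benavides and Lorenzo. A category argument gives the same conclusion in every space with an equivalent asymptotically uniformly smooth norm, and thus in all superreflexive spaces and all renormings of $c_0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a nonempty weakly compact convex subset of a Banach space $X$. A mapping $T\colon C\to C$ is called \emph{pointwise eventually nonexpansive} if each $x\in C$ admits an integer $N(x)\ge1$ with
\[
\norm{T^nx-T^ny}\le\norm{x-y}\qquad(n\ge N(x),\ y\in C).
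\]
It is \emph{eventually nonexpansive} if one integer serves for all $x$. The space $X$ has the \emph{weak fixed point property} if every nonexpansive self-map of every such set $C$ has a fixed point.

Kirk \cite{Kirk96} deduced from Bruck's common fixed point theorem \cite{Bruck} that, in a space with the weak fixed point property, eventually nonexpansive mappings have fixed points too. Kirk and Xu \cite{KirkXu} (see also \cite{Kirk17}) asked whether this remains true for pointwise eventually nonexpansive mappings. Fixed points are known to exist under uniform normal structure \cite{RR}, in nearly uniformly convex spaces, and when asymptotic centres are compact \cite{DL}. Dom\'inguez Benavides and Lorenzo \cite[Section 6]{DL} list four cases as open:
\begin{enumerate}[label=\upshape(\alph*)]
\item the characteristic of noncompact convexity satisfies $\varepsilon_\alpha(X)<1$;
\item Bynum's coefficient satisfies $WCS(X)>1$;
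\item $X$ has normal structure;
\item $X$ has the weak fixed point property.
\end{enumerate}
The last one is the question of Kirk and Xu.

The obstacle to a proof is that no iterate of $T$ need be nonexpansive. The obstacle to a counterexample is that, by Baire's theorem, all large iterates are nonexpansive on some relatively open set. We settle all four cases, beginning with (d).

\begin{thm}\label{thmMain}
There exist a separable Banach space $X$ with the weak fixed point property, a nonempty weakly compact convex set $K\subseteq X$, and a pointwise eventually nonexpansive mapping $T\colon K\to K$ without fixed points.
\end{thm}

\begin{thm}\label{thmPos}
Let $T$ be a pointwise eventually nonexpansive self-map of a nonempty weakly compact convex set $C\subseteq X$. Then $T$ has a fixed point in each of the following cases.
\begin{enumerate}[label=\upshape(\roman*)]
\item $C$ has normal structure.
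\item $X$ admits an equivalent asymptotically uniformly smooth norm.
\end{enumerate}
\end{thm}

Part (i) extends Kirk's theorem \cite{Kirk65}. It answers (a), (b) and (c) positively, since under (a) or (b) every weakly compact convex set has normal structure \cite{GS,Bynum}. In part (ii), the hypothesis on $T$ refers to the original norm. This part applies to all superreflexive spaces \cite{Enflo} and to all spaces isomorphic to a subspace of $c_0$. For nonexpansive mappings, these two classes are covered by the recent theorems of OpenAI \cite{OpenAI} (for all reflexive spaces) and Barroso \cite{Barroso}.

The space in Theorem \ref{thmMain} is a $c_0$-sum of renormings of $c_0$. Along an orbit of $T$, a peak travels through the summands more and more slowly, so that any two orbits merge asymptotically. To be nonexpansive at a point $z$, large iterates must preserve the small coordinates of $z$ that lie ahead of the peak. Preserving all such coordinates would destroy weak compactness. We therefore cap them at a threshold that increases with time, and keep an uncapped copy in auxiliary coordinates. For each fixed $z$, the cap eventually stops cutting into the coordinates of $z$.

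\subsection*{Notation and terminology}
Banach spaces are real, $\N=\{1,2,\dots\}$ and $t_+=\max\{t,0\}$. A \emph{weight} is a summable function $w\colon\N\to[0,\infty)$. We write $w(A)=\sum_{i\in A}w(i)$ and call $w(\N)$ the \emph{mass} of $w$.

A convex set has \emph{normal structure} if each bounded convex subset $D$ with more than one point contains a point $x$ with $\sup_{y\in D}\norm{x-y}<\diam D$. A norm $|\cdot|$ is \emph{asymptotically uniformly smooth} if
\[
\sup_{|x|=1}\ \inf_{Y}\ \sup_{y\in Y,\,|y|\le1}|x+ty|=1+o(t)\qquad(t\downarrow0),
\]
where $Y$ runs through the closed subspaces of finite codimension.

Every nonempty weakly compact set $E$ has a \emph{point of continuity}, that is, a point at which the identity from $(E,\mathrm{weak})$ to $(E,\mathrm{norm})$ is continuous \cite{Namioka}.

\subsection*{Organization of the paper}
Section 2 establishes the weak fixed point property for a class of $c_0$-sums. Section 3 constructs the counterexample in such a sum. Section 4 contains the proof of Theorem \ref{thmPos} and ends with a question about reflexive spaces.

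\section{A fixed point theorem for \texorpdfstring{$c_0$}{c0}-sums}

The next proof uses compositions of increasingly accurate resolvents, as in \cite{OpenAI,Barroso}. Splitting a map into increments by iterated weak limits is a device of Kalton and Randrianarivony \cite{KR}.

\begin{thm}\label{thmSum}
Let $X=(\bigoplus_{m\ge0}X_m)_{c_0}$, where each $X_m$ is isomorphic to a subspace of $c_0$. Then $X$ has the weak fixed point property.
\end{thm}

\begin{proof}
Suppose not. Then there is a nonexpansive map $U$ with a minimal invariant weakly compact convex set $K$ of diameter $1$. We recall some standard facts, whose proofs can be found in \cite[Sections 2 and 3]{OpenAI}. The set $K$ is weakly metrizable. The equation $R_nx=\frac1nx+(1-\frac1n)UR_nx$ defines nonexpansive maps $R_n\colon K\to K$, and
\begin{equation}\label{eqRes}
\norm{UR_nx-R_nx}\le1/n,\qquad\norm{R_nx-x}\le(n-1)\norm{Ux-x}.
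\end{equation}
By the Goebel--Karlovitz lemma \cite{Goebel,Karlovitz},
\begin{equation}\label{eqGK}
\lim_{n\to\infty}\ \inf_{x\in K}\norm{R_nx-a}=1\qquad(a\in K).
\end{equation}
Let $Q_m$ be the projection onto the summands of index at most $m$.

\medskip
\emph{Claim. There is $a\in K$ such that, for all $m,N\in\N$ and $\varepsilon>0$, some $y\in\bigcup_{n\ge N}R_nK$ satisfies $\norm{Q_m(y-a)}<\varepsilon$.}
\medskip

Assume the claim. By \eqref{eqGK}, fix $R=R_n$ with $\dist(a,RK)>5/8$. Choose $m$ with $\norm{(I-Q_m)(Ra-a)}\le1/8$. The claim and \eqref{eqRes} give $y\in K$ with $\norm{Q_m(y-a)}\le1/16$ and $\norm{Ry-y}\le1/16$. The point $z=R(\frac{a+y}2)$ is within $1/2$ of both $Ra$ and $Ry$. Hence $(I-Q_m)(z-a)$ and $Q_m(z-a)$ both have norm at most $5/8$, a contradiction.

To prove the claim, fix $x_0\in K$ and a free ultrafilter on $\N$, along which the weak limits below are taken. For a partition $\pi$ of $[0,1]$ with cut points $0=t_0<\dots<t_k=1$, set
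\[
\kappa_j=\frac{t_j-t_{j-1}}{1-t_{j-1}},\qquad G_jy=R_{n_j}\bigl(\kappa_jx_0+(1-\kappa_j)y\bigr),\qquad
Y(\pi)=\wlim_{n_1}\cdots\wlim_{n_k}G_1\cdots G_kx_0.
\]
Omitting the factors $G_{i+1},\dots,G_j$ changes $G_1\cdots G_kx_0$ by at most $t_j-t_i+o(1)$, where the error tends to $0$ as $n_{j+1}\to\infty$ with the earlier indices fixed. Indeed, $G_1\cdots G_i$ is $(1-t_i)$-Lipschitz, which settles the case $j=k$ without error. If $j<k$ and $u=G_{j+1}\cdots G_kx_0$, then \eqref{eqRes} gives
\[
\norm{G_lv-u}\le\kappa_l+(1-\kappa_l)\norm{v-u}+o(1)\qquad(l\le j,\ v\in K).
\]
Therefore $\norm{G_{i+1}\cdots G_ju-u}\le(t_j-t_i)/(1-t_i)+o(1)$, as required.

We now label each cell of $\pi$ by a countable ordinal. For each countable $\alpha>0$, fix a nondecreasing sequence $\alpha_n<\alpha$ with $\sup_n(\alpha_n+1)=\alpha$. If all labels are $0$, we keep the above value of $Y(\pi)$. Otherwise, call the leftmost cell with the largest label $\alpha$ \emph{active}. Let $\pi[n]$ arise by splitting it into $n$ equal cells labelled $\alpha_n$, and put
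\[
Y(\pi)=\wlim_nY(\pi[n]).
\]
This recursion is well founded, since a label is always replaced by finitely many smaller ones.

Suppose that an interval $I$ is a union of cells of both $\pi$ and $\pi'$, and that these labelled partitions agree outside $I$. Then
\begin{equation}\label{eqHam}
\norm{Y(\pi)-Y(\pi')}\le2|I|.
\end{equation}
If all labels vanish, this follows by omitting the factors that belong to $I$. The general case follows by induction. If one partition has its active cell inside $I$, we split that cell. Otherwise both have the same active cell, and we split it in both.

Let $E_\beta$ be the weak closure of the set of all $Y(\pi)$ for which every label is at least $\beta$. These sets decrease and $K$ is compact metrizable, so $E_\beta=E_{\beta+1}$ for some countable $\beta$. Let $a$ be a point of continuity of $E_\beta$. Given $\varepsilon>0$, choose a weakly open set $W\ni a$ such that $W\cap E_\beta$ lies within $\varepsilon/2$ of $a$. Start from a partition with all labels at least $\beta+1$ and value in $W$. Split active cells, each time with a sufficiently large $n$, until all labels equal $\beta$. This can be done without leaving $W$. Every original cell gets split, so the resulting partition $\pi$ has mesh at most any prescribed $h>0$, and $\norm{Y(\pi)-a}\le\varepsilon/2$.

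Continue splitting until all labels are $0$, and then replace the limits in $n_1,\dots,n_k$ successively by actual indices. After finitely many steps we arrive at a point $y\in R_{n_1}K$, where $n_1$ is as large as we wish. At each step the available increments tend weakly to $0$. They have norm at most $2h$, by \eqref{eqHam} and the estimate for omitting one factor.

Fix a bounded operator $J\colon X\to c_0$ with $\norm{Q_mx}\le\norm{Jx}$ for all $x$. In $c_0$, a bounded weakly null family $(v_n)$ satisfies $\lim\norm{u+v_n}\le\max\{\norm u,\sup_n\norm{v_n}\}$. Making the successive choices with summable errors, we obtain
\[
\norm{Q_m(y-Y(\pi))}\le(2\norm J+1)h.
\]
For small $h$, this proves the claim.
\end{proof}

\section{Proof of the main theorem}

We use the constants
\[
c=\tfrac1{100},\qquad\varepsilon_r=2^{-r}c,\qquad b_r=4\varepsilon_r,\qquad\alpha_k=1-4b_k,\qquad\gamma_k=1-2^{-k}
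\]
for $r\ge0$ and $k\ge1$. We also use the integers given by $n_0=1$, $C_0=2$ and
\[
n_r=n_{r-1}+C_{r-1}n_{r-1}/\varepsilon_{r-1},\qquad C_r=2(C_{r-1}+n_{r-1}).
\]

\subsection*{Step 1: Controlled arrays}
For $m\in\N$, let $\Gamma_m$ be the set of chains $S=(S_0,\dots,S_m)$ with
\[
\{m\}=S_0\subseteq S_1\subseteq\dots\subseteq S_m\subseteq\{m,m+1,\dots\},\qquad|S_r|\le n_r.
\]
Under pointwise convergence of indicator functions, $\Gamma_m$ is a countable compact space of finite Cantor--Bendixson rank. Thus $C(\Gamma_m)$ is isomorphic to $c_0$ \cite{BP}. For $S\in\Gamma_m$ and $S'\in\Gamma_{m'}$ with $m'>m$, define the penalty
\[
\pen(S,S')=\min\bigl(\{c\}\cup\{b_r:1\le r\le m,\ S_r\cap S'_{r-1}=\emptyset\}\bigr).
\]
The following lemma is a standard bounded search tree argument.

\begin{lem}\label{lemFinite}
For each $m$ there is an integer $E_m$ with the following property. Let
\[
F(S)=\inf_\iota\bigl(A_\iota+\pen(S,S^\iota)\bigr)\qquad(S\in\Gamma_m),
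\]
where $A_\iota\in[0,1]$ and $S^\iota\in\bigcup_{m'>m}\Gamma_{m'}$. Then there is $J\subseteq\N$ with $|J|\le E_m$ such that $F(S)$ depends only on the sets $S_r\cap J$.
\end{lem}

\begin{proof}
Let $L=(m+1)n_m$. Encode $S$ by $\Sigma=\{(r,i):i\in S_r\}$ and $S^\iota$ by $\Sigma^\iota=\{(r,i):1\le r\le m,\ i\in S^\iota_{r-1}\}$. These sets have at most $L$ elements, and the penalty is an increasing function of $\Sigma\cap\Sigma^\iota$. Hence $F$ extends to an increasing function on all subsets of $\{0,\dots,m\}\times\N$ of size at most $L$. Replace the family $(A_\iota,\Sigma^\iota)$ by its pointwise closure. This leaves $F$ unchanged, and the infimum defining $F(\Sigma)$ is now attained at a pair whose second entry we call $\Sigma^\dagger$.

Starting from $\emptyset$, form all sets of size at most $L$ that can be reached by steps $\Sigma\mapsto\Sigma\cup\{e\}$ with $e\in\Sigma^\dagger\setminus\Sigma$. The resulting family $\mathcal F$ has at most $(L+1)^L$ members. Given $\Sigma$, let $\Sigma_0$ be maximal among the members of $\mathcal F$ contained in $\Sigma$. Then $\Sigma\cap\Sigma_0^\dagger=\Sigma_0\cap\Sigma_0^\dagger$, so $F(\Sigma)\le F(\Sigma_0)$. Consequently
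\[
F(\Sigma)=\max\{F(\Sigma_0):\Sigma_0\in\mathcal F,\ \Sigma_0\subseteq\Sigma\}.
\]
Take for $J$ the set of second coordinates that occur in $\mathcal F$.
\end{proof}

Let $H_m$ be the disjoint union of $\Gamma_m$ and of the copies $\{(S,j,r):S\in\Gamma_m\}$, where $0\le j<m$ and $0\le r\le m$. Let $H$ be the topological sum of the $H_m$. Define the \emph{level} of an index by
\[
\lambda(S)=m-1\quad(S\in\Gamma_m),\qquad\lambda(S,j,r)=j.
\]
An \emph{array} is a function $\xi\colon H\to[0,1]$. We write $\xi(S,\ell)$ for its value at $S$ in the copy $\ell$, which may be $\Gamma_m$ itself.

A family of arrays is \emph{controlled} if there are weights $w_{j,r}$ and $w_r$ of mass at most $C_r$, and weights $u_m$ of mass at most $2E_m$, such that every member $\xi$ satisfies
\begin{align}
\xi(S,j,r)&\le w_{j,r}(S_r),\tag{C1}\\
\xi(S,\ell)&\le w_r(S_r)+b_r,\tag{C2}\\
|\xi(S,\ell)-\xi(\tilde S,\ell)|&\le u_m\Bigl(\bigcup\nolimits_i(S_i\triangle\tilde S_i)\Bigr)\tag{C3}
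\end{align}
for all $m$, all $S,\tilde S\in\Gamma_m$, all copies $\ell$, and all $j<m$ and $r\le m$. Three observations will be used repeatedly.
\begin{itemize}
\item A controlled array belongs to $C_0(H)$, by (C2) and (C3).
\item Controlled tuples of a fixed length form a convex set. This set is pointwise closed, because the weights range over pointwise compact sets and each inequality involves finitely many of their values.
\item A controlled family remains controlled when we add a maximum of finitely many members, or an array $\min\{\xi,g\circ\lambda\}$ with $\xi$ a member and $g\ge0$.
\end{itemize}
Let $\D$ be the set of controlled arrays with values in $[0,c]$.

\subsection*{Step 2: Placing a peak}
Let $\xi\in\D$ and $k\in\N$. For $S\in\Gamma_m$, define $\varphi_k^\xi(S)$ successively by
\begin{align*}
\varphi_k^\xi(S)&=\min\Bigl\{\xi(S),\ \min_{k\le j<m,\ 0\le r\le m}\bigl(\xi(S,j,r)+\gamma_k\varepsilon_r\bigr)\Bigr\}&&(m>k),\\
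\varphi_k^\xi(S)&=\alpha_k-\sup_{m'>k,\ S'\in\Gamma_{m'}}\bigl(\varphi_k^\xi(S')-\pen(S,S')\bigr)_+&&(m=k),\\
\varphi_k^\xi(S)&=\Bigl(\inf_{S'\in\Gamma_k}\bigl(\alpha_k-\varphi_k^\xi(S')+\pen(S,S')\bigr)-b_m\Bigr)_+&&(m<k).
\end{align*}
On $\Gamma_k$ the values lie in $[\alpha_k-c,\alpha_k]\subseteq[0.9,1]$. Moreover, the value $\alpha_k$ is attained. To see this, take weights that control $\xi$ and define $S^*\in\Gamma_k$ by
\[
S_0^*=\{k\},\qquad S_r^*=S_{r-1}^*\cup\{i>k:w_{k,r-1}(i)>\varepsilon_{r-1}/n_{r-1}\}.
\]
If $S'\in\Gamma_{m'}$ with $m'>k$ and $S_r^*\cap S'_{r-1}=\emptyset$, then (C1) gives
\[
\varphi_k^\xi(S')\le\xi(S',k,r-1)+\varepsilon_{r-1}\le2\varepsilon_{r-1}=b_r.
\]
Thus $\varphi_k^\xi(S')\le\pen(S^*,S')$ for all such $m'$ and all $S'\in\Gamma_{m'}$. It follows that
\begin{equation}\label{eqPeak}
\varphi_k^\xi(S^*)=\alpha_k,\qquad\varphi_k^\xi(S)\le\bigl(\pen(S,S^*)-b_m\bigr)_+\le c\quad(S\in\Gamma_m,\ m<k).
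\end{equation}

For $a\in[0,1]$, define the array $v=V_k(a,\xi)$ by $v(S)=\min\{a,\varphi_k^\xi(S)\}$ and, for $S\in\Gamma_m$,
\[
v(S,j,r)=\begin{cases}
(v(S)-b_r)_+&\text{if }m\le k,\\
\min\{v(S),\xi(S,j,r)\}&\text{if }m>k,\ j>k,\\
\min\{v(S),\xi(S,k,r),\xi(S,k,r-1)\}&\text{if }m>k,\ j\le k,
\end{cases}
\]
where $\xi(S,k,-1)=0$. The map $V_k$ is increasing in $a$, and it is $1$-Lipschitz in $(a,\xi)$ for the supremum norms. Outside $H_k$ its values are at most $c$.

We interpolate between consecutive $k$ with the trapezoids
\[
a_k(\tau)=\min\{1,(2-2|\tau-k|)_+\},
\]
by setting
\[
V(\tau,\xi)=\max_kV_k(a_k(\tau),\xi)\qquad(\tau\ge1).
\]
Only $k_-=\lfloor\tau\rfloor$ and $k_+=k_-+1$ can contribute, and $a_k(\tau)=1$ for at least one of them.

\begin{lem}\label{lemV}
The array $x=V(\tau,\xi)$ has the following properties.
\begin{enumerate}[label=\upshape(\alph*)]
\item We have $0\le x(S)-x(S,j,r)\le b_r$. If $j>k_+$, this difference is at most $\gamma_{k_+}\varepsilon_r$. If $S\in\Gamma_m$ and $\max S_m<k_-$, then $x(S)=0$.
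\item The array $\one_{\{\lambda>k_+\}}x$ is at most $\xi$, and together with $\xi$ it forms a controlled family.
\item The array $x$ is controlled.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the definitions and \eqref{eqPeak}. For $m>k_+$, each value $x(S,\ell)$ is a $1$-Lipschitz function, independent of $S\in\Gamma_m$, of the finitely many numbers $\xi(S,\cdot)$. So (C3) holds on $H_m$ with the same weight as for $\xi$. The inequality in (b) is immediate, and (b) follows.

For (c), we begin with (C1). If $j\ge k_+$, then $x(S,j,r)\le\xi(S,j,r)$, and we keep the weight $w_{j,r}$. Let $j\le k_-$ and $k\in\{k_-,k_+\}$. For $r\ge1$ we have
\[
V_k(a,\xi)(S,j,r)\le w_{k,r-1}(S_r)+|S_r\cap S_{r-1}^*|.
\]
For $m>k$ this follows from (C1) for $\xi$. For $m=k$ the intersection contains $k$. For $m<k$, the left side vanishes by \eqref{eqPeak} unless the intersection is nonempty. Adding over the two values of $k$ gives a weight of mass at most $2(C_{r-1}+n_{r-1})=C_r$. For $r=0$, the weight $\one_{\{k_-,k_+\}}$ works. This proves (C1). It also proves (C2), since $x(S,\ell)\le x(S,0,r)+b_r$.

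It remains to check (C3) for $m\le k_+$. For $m\le k_-$, apply Lemma \ref{lemFinite} to the two values of $k$, and let $u_m$ be the indicator of the union of the two sets obtained. Now let $m=k_+$. If $a_{k_+}(\tau)\le1/2$, the contribution of $V_{k_+}$ does not depend on $S\in\Gamma_m$, and the weight of $\xi$ works. If $a_{k_+}(\tau)>1/2$, this contribution is at least $1/2-4c>c$. It then equals $x$ on $H_m$, and Lemma \ref{lemFinite} applies again.
\end{proof}

\subsection*{Step 3: The space and the set}
Let $X_0=\R$, with coordinate $\nu$. For $m\ge1$, an element $x$ of $X_m$ consists of
\begin{itemize}
\item functions $x^0,x^1,\dots,x^{m+1}\in C(H_m)$;
\item real numbers $\theta_m(x)$ and $\psi_{1,m}(x),\dots,\psi_{m,m}(x)$.
\end{itemize}
With $\beta_{l,m}=2^{-l}\varepsilon_m$, put
\begin{align*}
|x|_m&=\max\Bigl\{|\theta_m(x)|,\ \max_i\norm{x^i}_\infty\Bigr\},\\
\norm x_m&=\max\Bigl\{|x|_m,\ \max_l\bigl((1-\beta_{l,m})|x|_m+2\beta_{l,m}|\psi_{l,m}(x)|\bigr)\Bigr\}.
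\end{align*}
Let $X$ be the $c_0$-sum of the spaces $X_m$, $m\ge0$. It is separable, and it has the weak fixed point property by Theorem \ref{thmSum}. For $x\in X$, we regard $x^i$ as a function on $H$ that vanishes on $H_m$ when $i>m+1$.

For $\tau\ge1$, $s\in[0,\tau]$ and $\xi\in\D$, the \emph{state} $p=P(\tau,s,\xi)\in X$ is given by
\begin{gather*}
p^0=V(\tau,\xi),\qquad p^i=\min\{a_i(\tau),\xi^\tau\}\quad(i\ge1),\qquad\text{where }\xi^\tau=\min\{\xi,(\lambda+2-\tau)_+\},\\
\theta_m(p)=\tfrac12a_m(\tau),\qquad\psi_{l,m}(p)=\bigl(1-\dist(\tau,[l,m+1])\bigr)_+,\qquad\nu(p)=e^{-s}.
\end{gather*}
The formula for $p^i$ does give $0$ on $H_m$ when $i>m+1$. A state $p$ determines its \emph{time} $\tau_p=\tau$ through the $\theta_m$, and its \emph{phase} $s$ through $\nu$.

Since $V_k(a,\xi)$ only involves values of $\xi$ at levels $\lambda\ge k$, we have
\begin{equation}\label{eqForget}
P(\tau',s',\xi^\tau)=P(\tau',s',\xi)\qquad(\tau'\ge\tau).
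\end{equation}
For the same reason, for every $m\ge1$,
\begin{equation}\label{eqLip}
\norm{P(\tau,s,\xi)-P(\tau',s',\xi')}_m\le\max\Bigl\{2|\tau-\tau'|,\ \sup_{\lambda>\min\{\tau,\tau'\}-2}|\xi-\xi'|\Bigr\}.
\end{equation}
Let $K$ be the closed convex hull of the states.

\begin{lem}\label{lemK}
The set $K$ is weakly compact, and every $x\in K$ has the following properties.
\begin{enumerate}[label=\upshape(\alph*)]
\item The array $x^0$ is controlled. So is the family $\{\one_{\{\lambda>k+1\}}x^0,x^1,\dots,x^k\}$ for every $k\ge0$.
\item We have $x^i\le2\theta_i(x)$ for $i\ge1$. There is a weight $\mu$ of mass at most $1$ such that $\theta_m(x)\le\mu(\{m,m+1\})$, $\psi_{l,m}(x)\le\mu([l,m+2])$ and
\[
x^0(S)-x^0(S,j,r)\le\varepsilon_r\Bigl(\sum_{i<j}\gamma_i\mu(i)+4\mu\bigl([j,\max S_m+1]\bigr)\Bigr)\qquad(S\in\Gamma_m).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Consider first a state. If $k<k_-$, then $x^1=\dots=x^k=0$, and (a) follows from Lemma \ref{lemV}(c). If $k\ge k_-$, it follows from Lemma \ref{lemV}(b). Property (b) holds with $\mu=\one_{\{k_+\}}$, by Lemma \ref{lemV}(a).

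Now let $K'$ consist of all systems of coordinates in $[0,1]$ that satisfy (a) and (b). This set is convex and pointwise compact. For $x\in K'$, each $x^i$ lies in $C_0(H)$, and $\norm{x^i}_\infty\le2\theta_i(x)\to0$. Since also $\beta_{l,m}\le\varepsilon_m\to0$, we have $K'\subseteq X$. After multiplying each $\psi_{l,m}$ by $\beta_{l,m}$, the coordinates identify $X$ isomorphically with $C_0(L)$ for a countable locally compact space $L$. Bounded pointwise convergent sequences in $C_0(L)$ converge weakly. Hence $K'$ is weakly compact, and it contains $K$.
\end{proof}

\subsection*{Step 4: The mapping}
For $x\in K$, put $g_i(x)=(\theta_i(x)-\frac14)_+$. Let $k(x)$ be the largest $i$ with $g_i(x)>0$, or $0$ if there is none. Define
\[
\hat x=\min\Bigl\{c,\ \max\Bigl\{\one_{\{\lambda>k(x)+1\}}x^0,\ \max_{i\ge1}\min\{x^i,g_i(x)\}\Bigr\}\Bigr\}.
\]
Lemma \ref{lemK}(a) shows that $\hat x\in\D$. For a state $p=P(\tau,s,\xi)$ we have
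\begin{equation}\label{eqDecode}
\norm{\hat x-\xi^\tau}_\infty\le\norm{x-p}\qquad\text{whenever }\norm{x-p}<1/4.
\end{equation}
Indeed, $\max_i\min\{p^i,g_i(p)\}=\xi^\tau$. Also $k(x)\ge k_-$, so $p^0\le\xi=\xi^\tau$ on $\{\lambda>k(x)+1\}$.

Say that $x$ is \emph{near} a state $p$ if $\norm{x-p}<8^{-\tau_p-1}$. In that case
\begin{equation}\label{eqNear}
\theta_k(x)>1/4\quad\text{for some $k$ with }|k-\tau_p|\le1/2,
\end{equation}
so the times of these states are bounded for fixed $x$. If $x$ is a state, let $\tau(x)$ be its time. Otherwise put $\tau(x)=\sup(\{1\}\cup\{\tau_p:x\text{ is near }p\})$. Further, let
\[
B(x)=\sup_p\tau_p\bigl(1-8^{\tau_p+1}\norm{x-p}\bigr)_+,\qquad s(x)=\min\{-\log\nu(x),B(x)\},
\]
where $p$ runs through all states and $-\log0=\infty$. If $x$ is a state, $s(x)$ is its phase. In all cases $0\le s(x)\le\tau(x)$.

Define $f\colon[0,\infty)\to[0,\infty)$ by $\exp(8^{f(s)})=\exp(8^s)+1$. Its iterates satisfy $f^n(0)\to\infty$, and $(f^n)'\to0$ uniformly on bounded sets. Finally, set
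\[
Tx=P\bigl(\max\{\tau(x),f(s(x))\},\ f(s(x)),\ \hat x\bigr).
\]
Then $T$ maps $K$ into the set of states and strictly increases the phase of each state. Therefore $T$ has no fixed point. By \eqref{eqForget} and \eqref{eqDecode},
\begin{equation}\label{eqIter}
T^nx=P\bigl(\max\{\tau(x),f^n(s(x))\},\ f^n(s(x)),\ \hat x\bigr)\qquad(n\ge1).
\end{equation}

\subsection*{Step 5: The estimate}
Fix $z\in K$, and let $\mu$ be its weight from Lemma \ref{lemK}(b). We have $\sum_i\gamma_i\mu(i)<1=\lim_k\gamma_k$. We can thus choose $k_0>k(z)+1$ such that $\norm z_m\le c$ for $m\ge k_0$, and
\[
\mu([k_0,\infty))\le\tfrac18,\qquad\sum_i\gamma_i\mu(i)+4\mu([k_0,\infty))\le\gamma_{k_0}.
\]
On $\{\lambda\ge k_0\}$ we have $\hat z\ge z^0$. Hence Lemma \ref{lemK}(b) gives
\begin{equation}\label{eqMargin}
\varphi_k^{\hat z}(S)\ge z^0(S)\qquad(S\in\Gamma_m,\ m>k\ge k_0).
\end{equation}

Let $y\in K$ and $d=\norm{z-y}$. We show that $\norm{T^nz-T^ny}\le d$ for large $n$. Here and below, the meaning of ``large'' depends on $z$ only. Write $u=T^nz$ and $v=T^ny$. For large $n$, the time of $u$ is $t=f^n(s(z))$. Let $t'$ be the time of $v$.

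\medskip
\emph{Case 1: $d<c$.} On the ball $\{x\in K:\norm{x-z}<c\}$ we have $\theta_m\le2c$ for $m\ge k_0$. By \eqref{eqNear}, points of this ball are near only states of time at most $k_0$. Therefore $k(x)<k_0$ and $\tau(x),B(x)\le k_0$ on the ball, and $B$ and $s$ are Lipschitz there. For large $n$ it follows that $t'=f^n(s(y))$, that $t,t'\ge k_0+2$, and that $2|t-t'|\le d$. Moreover, $|\hat z-\hat y|\le d$ on $\{\lambda>k_0\}$. Now \eqref{eqLip} and $|\nu(u-v)|\le|t-t'|$ give $\norm{u-v}\le d$.

\medskip
In the remaining cases $d\ge c$, so $|\nu(u-v)|\le e^{-f^n(0)}\le d$ for large $n$.

\medskip
\emph{Case 2: $d\ge c$ and $t'\le t+c/2$.} For large $n$ we also have $t'\ge f^n(0)\ge t-c/2$. Since $\hat z$ and $\hat y$ take values in $[0,c]$, \eqref{eqLip} yields $\norm{u-v}_m\le c\le d$ for all $m\ge1$.

\medskip
\emph{Case 3: $d\ge c$ and $t'>t+c/2$.} We first show that $y$ is close to $v$ in the seminorms $|\cdot|_m$. Put $\bar t=\max\{\tau(y),t\}$. From $n\le\exp(8^t)$ and $s(y)\le\tau(y)$ we get $f^n(s(y))\le\bar t+8^{-\bar t}$. For large $n$, this forces
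\[
t<\tau(y)\le t'\le\tau(y)+8^{-\tau(y)}.
\]
Hence $y$ is near a state $p$ whose time $\sigma$ satisfies $0\le t'-\sigma\le2\delta$, where $\delta=8^{-\sigma}$ and $\sigma>t-1$. By \eqref{eqForget}, \eqref{eqLip} and \eqref{eqDecode},
\begin{equation}\label{eqSlow}
\norm{y-p}\le\delta,\qquad|v-y|_m\le5\delta\quad(m\ge1).
\end{equation}
Comparing $p$ with $z$ on $\Gamma_k$, where $a_k(\sigma)=1$, gives $d\ge0.9-\delta-c\ge3/4$.

Fix $m\ge1$. If $|u-v|_m\le1/2$, then $\norm{u-v}_m\le1/2+2c\le d$. Suppose therefore that $|u-v|_m>1/2$. Then
\[
|u-v|_m=|u^0(h)-v^0(h)|\qquad\text{for some }h=(S,\ell)\in H_m.
\]
The larger of these two values exceeds $1/2$, so it is contributed by $V_m$. In particular, $t-1<m<t'+1$. Hence $m$ is large and $\delta\le8^{2-m}$, so $\delta/\varepsilon_m$ is as small as we wish.

\smallskip
\emph{Suppose that $u^0(h)>v^0(h)$.} If $t'\le m+1/2$, then $a_m(t')\ge a_m(t)$, and the difference would be at most $c$. So $a_k(t')=1$ for some $k>m$. For every $S'\in\Gamma_k$, \eqref{eqMargin} and \eqref{eqSlow} give
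\[
\varphi_m^{\hat z}(S)\le\alpha_m-z^0(S')+\pen(S,S'),\qquad\varphi_k^{\hat y}(S')\le v^0(S')\le z^0(S')+d+5\delta.
\]
Insert these into the definition of $\varphi_k^{\hat y}(S)$. Since $\alpha_k-\alpha_m\ge2b_m$, we obtain
\[
\varphi_m^{\hat z}(S)-\varphi_k^{\hat y}(S)\le d+5\delta-b_m.
\]
Let $b=0$ if $h=S$, and $b=b_r$ if $h=(S,j,r)$. Then $u^0(h)\le\varphi_m^{\hat z}(S)-b$ and $v^0(h)\ge\varphi_k^{\hat y}(S)-b$. Consequently
\[
\norm{u-v}_m\le|u-v|_m+2\varepsilon_m\le d+5\delta-2\varepsilon_m\le d.
\]

\smallskip
\emph{Suppose that $v^0(h)>u^0(h)$.} Then $t'<m+1$. If $t\ge m-1/2$, then $a_m(t)\ge a_m(t')$, and the difference would again be at most $c$. So $a_k(t)=1$ for some $k<m$. With $b$ as above, Lemma \ref{lemV}(a) and \eqref{eqMargin} give $u^0(h)\ge z^0(S)-b$. On the other hand, $v^0(h)\le v^0(S)-b\le y^0(S)+5\delta-b$. Thus $|u-v|_m\le|y-z|_m+5\delta$. For $l\le t$ we have $\psi_{l,m}(u)=\psi_{l,m}(v)=1$, so
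\begin{equation}\label{eqOut}
\norm{u-v}_m\le|y-z|_m+5\delta+2^{1-t}\varepsilon_m.
\end{equation}
The coordinate $\psi_{k_0,m}$ absorbs these errors. Indeed, $\psi_{k_0,m}(p)=1$, so $\psi_{k_0,m}(y)\ge1-\delta/\beta_{k_0,m}\ge7/8$, whereas $\psi_{k_0,m}(z)\le1/8$. As $|y-z|_m\le1$, we get
\[
d\ge(1-\beta_{k_0,m})|y-z|_m+\tfrac32\beta_{k_0,m}\ge|y-z|_m+2^{-k_0-1}\varepsilon_m.
\]
For large $n$, this is at least the right side of \eqref{eqOut}.

\medskip
Thus $T$ is pointwise eventually nonexpansive, and Theorem \ref{thmMain} is proved. \qed

\section{A uniformisation principle and two positive results}

Let $T\colon C\to C$ be as in Theorem \ref{thmPos}, and take each $N(x)$ minimal. Call a nonempty closed convex set $K\subseteq C$ \emph{admissible} if $T^nx\in K$ for all $x\in K$ and $n\ge N(x)$. The threshold $N(x)$ does not depend on $K$, so the intersection of a chain of admissible sets is admissible. Fix a minimal admissible set $K$, and let
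\[
\rho=\min_{x\in K}\sup_{y\in K}\norm{x-y}.
\]
If $\rho=0$, then $K=\{x\}$ and $T^nx=x=T^{n+1}x$ for large $n$, so $Tx=x$. We therefore assume $\rho>0$ and seek a contradiction.

Part (a) of the next lemma is the usual minimal set argument; compare \cite{Xu}. Part (b) makes the threshold uniform on a homothetic copy of $K$. For a category principle that uniformises individual eventual estimates for linear operators, see \cite[Section 2]{Arnold} and the references there.

\begin{lem}\label{lemMin}
\begin{enumerate}[label=\upshape(\alph*)]
\item Let $r\colon K\to\R$ be convex and continuous, with $r(T^ny)\le r(y)$ for $y\in K$ and $n\ge N(y)$. Then $r$ is constant.
\item There are $x_0\in K$, $\delta\in(0,1/2]$ and $N_0\in\N$ such that the maps
\[
F_ny=T^n\bigl((1-\delta)x_0+\delta y\bigr)\qquad(n\ge N_0)
\]
send $K$ into $K$ and satisfy, for all $y,y'\in K$,
\begin{gather}
\norm{F_ny-F_ny'}\le\delta\norm{y-y'},\label{eqF1}\\
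\norm{F_ny-T^ny'}\le(1-\delta)\norm{x_0-y'}+\delta\norm{y-y'},\label{eqF2}\\
\limsup_{n\to\infty}\ \sup_{x\in K}\norm{F_nx-y}\le\rho.\label{eqF3}
\end{gather}
\end{enumerate}
\end{lem}

\begin{proof}
In (a), every nonempty sublevel set is admissible. For (b), note that the sets $K_N=\{x\in K:N(x)\le N\}$ are closed. Indeed, if $x_i\in K_N$ tend to $x$ and $n\ge N$, then
\[
\norm{T^nx-T^ny}\le\norm{x-x_i}+\norm{x_i-y}\longrightarrow\norm{x-y}.
\]
By Baire's theorem, some $K_{N_0}$ has an interior point $x_0$ relative to $K$. It then contains $(1-\delta)x_0+\delta K$ for small $\delta$. This gives \eqref{eqF1} and \eqref{eqF2}. Since $T^mF_n=F_{n+m}$, part (a) applies to the left side of \eqref{eqF3}, which is at most $\rho$ at a point where the minimum defining $\rho$ is attained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPos}(i)]
Let $u_n=T^nx_0$ for $n\ge N_0$. The function $r(y)=\limsup_n\norm{u_n-y}$ is constant on $K$ and at most $\rho$. A weak cluster point of $(u_n)$ is within $r$ of every point of $K$, so $r=\rho$.

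We build a diametral sequence, in the manner of Landes \cite{Landes}. Take any $v_1\in K$. Suppose that $v_1,\dots,v_k\in K$ have mutual distances at most $\rho$, and let $\bar v$ be their mean. For each $\eta>0$ there is $n$ with $\norm{u_n-\bar v}\ge\rho-\eta$ and $\norm{u_n-v_j}\le\rho+\eta$ for $j\le k$. The point $v_{k+1}=\kappa u_n+(1-\kappa)\bar v$ then satisfies
\[
\norm{v_{k+1}-v_j}\le\kappa(\rho+\eta)+(1-\kappa)(1-\tfrac1k)\rho\le\rho,\qquad\norm{v_{k+1}-\bar v}\ge\rho-k^{-2},
\]
if we first choose $\kappa<1$ close to $1$ and then $\eta$ small. For every $y$ in the convex hull of $v_1,\dots,v_k$, we can write $\bar v=\frac1ky+(1-\frac1k)y'$ with $y'$ in the same hull. Hence $\norm{v_{k+1}-y}\ge\rho-1/k$. So the convex hull of $(v_k)$ has diameter $\rho$ and all its points are diametral. This contradicts normal structure.
\end{proof}

For part (ii) we use the fact, also central in \cite{OpenAI,Barroso}, that one norming functional detects every term of an almost tight telescoping sum. Invariant means take the place of approximate fixed points.

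\begin{proof}[Proof of Theorem \ref{thmPos}(ii)]
Let $|\cdot|\ge\norm\cdot$ be an equivalent asymptotically uniformly smooth norm. By homogeneity and convexity, there is $R>0$ such that each $x\in X$ admits a weakly closed weak neighbourhood $W$ of $0$ with
\begin{equation}\label{eqAUS}
|x+v|\le\max\{|x|,R\}+\rho/6\qquad(v\in W,\ \norm v\le2\rho).
\end{equation}
Fix $k>6R/\rho$ and $\varepsilon=\delta^k\rho/18$.

Let $I=\{N_0,N_0+1,\dots\}$, and put $z(\mathbf n)=F_{n_1}\cdots F_{n_j}x_0$ for $\mathbf n\in I^j$. Let $M_j$ be the mean on $I^j$ obtained by iterating a Banach limit, with $n_1$ outermost. It is invariant under translation by $e_1=(1,0,\dots,0)$. Call a set \emph{large} if it has positive mean, and an ultrafilter large if all its members are. Every large set belongs to a large ultrafilter, and $n_1\to\infty$ along each large ultrafilter.

We choose large sets $A_j\subseteq I^j$ and points $q_j\in K$, for $1\le j\le k$, such that
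\begin{itemize}
\item $\norm{\wlim_\sigma z-q_j}\le\varepsilon$ for every large ultrafilter $\sigma$ containing $A_j$;
\item if $j\ge2$ and $(n,\mathbf n)\in A_j$, then $\mathbf n+ne_1\in A_{j-1}$.
\end{itemize}
Let $A_1'=I$. For $j\ge2$, let $A_j'$ be the set of all tuples that satisfy the second condition; it is large by invariance. The weak limits of $z$ along the large ultrafilters containing $A_j'$ form a weakly compact set $E$. Let $q_j$ be a point of continuity of $E$. Choose a weakly closed weak neighbourhood $O$ of $q_j$ such that $O\cap E$ lies within $\varepsilon$ of $q_j$, and set $A_j=A_j'\cap z^{-1}(O)$.

By invariance and Lemma \ref{lemMin}(a), the function $y\mapsto M_k\norm{z(\cdot)-y}$ is constant on $K$. The barycentre of $z$ is within this constant of every point of $K$, so the constant is at least $\rho$. Together with \eqref{eqF3}, this shows that, for each $y\in K$, the distance $\norm{z(\mathbf n)-y}$ is within $\varepsilon/k$ of $\rho$ outside a set of mean zero. Remove these exceptional sets from $A_k$ for $y=q_1,\dots,q_k$ and for the mean $\bar q$ of these points. Call the remaining large set $A$. If $\mathbf n\in A$ and $g$ is a norm one functional that norms $z(\mathbf n)-\bar q$, then
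\begin{equation}\label{eqNorming}
g\bigl(z(\mathbf n)-q_j\bigr)\ge\rho-2\varepsilon\qquad(1\le j\le k).
\end{equation}

We now select $\mathbf n\in A$ one coordinate at a time. Suppose that $n_1,\dots,n_j$ have been chosen, where $0\le j<k$, together with a large ultrafilter $\sigma_j$ on $I^{k-j}$ containing the corresponding section of $A$. Put
\[
p_j=\wlim_{\sigma_j}z(n_1,\dots,n_j,\cdot).
\]
Let $W$ be any weakly closed weak neighbourhood of $0$. The tuples of this section for which $z-p_j\in\delta^jW$ form a large set. Choose $n_{j+1}$ at which this set has a large section, and a large ultrafilter $\sigma_{j+1}$ containing that section. At the last step, simply choose $n_k$ in the set and put $p_k=z(\mathbf n)$. In all cases $v_j=\delta^{-j}(p_{j+1}-p_j)\in W$.

For $j<k$ we have
\begin{equation}\label{eqTight}
\norm{p_k-p_j}\le\delta^j\rho,\qquad\norm{p_j-q_{k-j}}\le(1-\delta^j)\rho+\varepsilon.
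\end{equation}
The first inequality follows from \eqref{eqF1} and \eqref{eqF3}. For the second, let $s=n_1+\dots+n_j$. Applying \eqref{eqF2} $j$ times and using \eqref{eqF3}, we find
\[
\norm{z(n_1,\dots,n_j,\mathbf m)-z(\mathbf m+se_1)}\le(1-\delta^j)\rho+o(1)\qquad(m_1\to\infty).
\]
It remains to note that the translate of $\sigma_j$ by $se_1$ is large and contains $A_{k-j}$.

By \eqref{eqTight}, $\norm{v_j}\le2\rho$. Choosing the neighbourhoods according to \eqref{eqAUS}, we therefore get $\norm{v_0+\dots+v_{k-1}}\le R+k\rho/6$. On the other hand, \eqref{eqNorming} and \eqref{eqTight} give $g(p_k-p_j)\ge\delta^j\rho-3\varepsilon$, and hence
\[
g(v_j)\ge(1-\delta)\rho-3\varepsilon\delta^{-j}\ge\rho/3.
\]
Thus $k\rho/3\le R+k\rho/6$, contrary to the choice of $k$.
\end{proof}

\begin{remark}
Theorem \ref{thmPos}(ii) applies to every summand of the space built in Section 3. So the fixed point property for pointwise eventually nonexpansive self-maps of weakly compact convex sets is not preserved by $c_0$-sums.
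\end{remark}

Our counterexample contains $c_0$, and Theorem \ref{thmPos} excludes a superreflexive one. The theorem of \cite{OpenAI} leads to the following problem, which we leave open.

\begin{q}
Does every pointwise eventually nonexpansive self-map of a nonempty closed bounded convex subset of a reflexive Banach space have a fixed point?
\end{q}

\begin{thebibliography}{99}

\bibitem{Arnold} L. Arnold, \emph{Stability of individually eventually positive semigroups on $L^p$-spaces}, arXiv preprint, 2026.

\bibitem{Barroso} C. S. Barroso, \emph{Every Banach space isomorphic to $c_0$ has the weak fixed point property}, arXiv:2612.09234.

\bibitem{BP} C. Bessaga and A. Pe{\l}czy\'nski, \emph{Spaces of continuous functions (IV)}, Studia Math. 19 (1960), 53--62.

\bibitem{Bruck} R. E. Bruck, \emph{A common fixed point theorem for a commuting family of nonexpansive mappings}, Pacific J. Math. 53 (1974), 59--71.

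\bibitem{Bynum} W. L. Bynum, \emph{Normal structure coefficients for Banach spaces}, Pacific J. Math. 86 (1980), 427--436.

\bibitem{DL} T. Dom\'inguez Benavides and P. Lorenzo, \emph{Fixed points for mappings of asymptotically nonexpansive type}, arXiv:2201.02802.

\bibitem{Enflo} P. Enflo, \emph{Banach spaces which can be given an equivalent uniformly convex norm}, Israel J. Math. 13 (1972), 281--288.

\bibitem{Goebel} K. Goebel, \emph{On the structure of minimal invariant sets for nonexpansive mappings}, Ann. Univ. Mariae Curie-Sk{\l}odowska Sect. A 29 (1975), 73--77.

\bibitem{GS} K. Goebel and T. S\c{e}kowski, \emph{The modulus of noncompact convexity}, Ann. Univ. Mariae Curie-Sk{\l}odowska Sect. A 38 (1984), 41--48.

\bibitem{KR} N. J. Kalton and N. L. Randrianarivony, \emph{The coarse Lipschitz geometry of $\ell_p\oplus\ell_q$}, Math. Ann. 341 (2008), 223--237.

\bibitem{Karlovitz} L. A. Karlovitz, \emph{Existence of fixed points of nonexpansive mappings in a space without normal structure}, Pacific J. Math. 66 (1976), 153--159.

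\bibitem{Kirk65} W. A. Kirk, \emph{A fixed point theorem for mappings which do not increase distances}, Amer. Math. Monthly 72 (1965), 1004--1006.

\bibitem{Kirk96} W. A. Kirk, \emph{The fixed point property and mappings which are eventually nonexpansive}, in: Theory and Applications of Nonlinear Operators of Accretive and Monotone Type, Dekker, 1996, 141--147.

\bibitem{Kirk17} W. A. Kirk, \emph{Remarks on nonexpansive mappings and related asymptotic conditions}, J. Nonlinear Convex Anal. 18 (2017), 1--15.

\bibitem{KirkXu} W. A. Kirk and H.-K. Xu, \emph{Asymptotic pointwise contractions}, Nonlinear Anal. 69 (2008), 4706--4712.

\bibitem{Landes} T. Landes, \emph{Permanence properties of normal structure}, Pacific J. Math. 110 (1984), 125--143.

\bibitem{Namioka} I. Namioka, \emph{Separate continuity and joint continuity}, Pacific J. Math. 51 (1974), 515--531.

\bibitem{OpenAI} OpenAI, \emph{Fixed points of nonexpansive maps in reflexive Banach spaces}, preprint, September 2026, \texttt{github.com/openai/math}.

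\bibitem{RR} M. Radhakrishnan and S. Rajesh, \emph{Existence of fixed points for pointwise eventually asymptotically nonexpansive mappings}, Appl. Gen. Topol. 20 (2019), 119--133.

\bibitem{Xu} H.-K. Xu, \emph{Existence and convergence for fixed points of mappings of asymptotically nonexpansive type}, Nonlinear Anal. 16 (1991), 1139--1146.

\end{thebibliography}

\end{document}
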